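\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
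\newcommand{\fG}{\mathfrak G}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Structure of the Mordell--Weil group over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lee's structure theorem for the Mordell--Weil group from $\Z_p$-extensions to all finitely ramified $p$-adic Lie extensions, with no hypothesis on the abelian variety. The main tool is a non-commutative form of Monsky's theorem on zeros of $p$-adic power series. In the non-commutative case a completely faithful summand appears, and we show that it need not be of cyclotomic shape.
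\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and questions}

Let $A$ be an abelian variety over a number field $F$, and let $F_\infty/F$ be a $\Z_p$-extension with group $G$. Since the work of Mazur \cite{Ma}, the points of $A$ in this tower have been studied through the exact sequence
\begin{equation}\label{eq:kummer}
0\to A(F_\infty)\otimes\Q_p/\Z_p\to \Sel_{F_\infty}(A)_p\to \Sha_{F_\infty}(A)_p\to 0
\end{equation}
of modules over $\Lambda=\Z_p[[G]]$. We put
\[
M:=(A(F_\infty)\otimes\Q_p/\Z_p)^\vee,\qquad X:=\Sel_{F_\infty}(A)_p^\vee .
\]
Lee showed that $M$ has a very restricted shape. Write $\Phi_b$ for the $p^b$-th cyclotomic polynomial, so that $\Phi_0(x)=x-1$.

\begin{theorem}[{\cite[Theorem A]{Lee}}]\label{thm:lee}
Let $\gamma$ generate $G\simeq\Z_p$. There is an injection $M\hookrightarrow\Lambda^r\oplus\bigoplus_{i=1}^t\Lambda/\Phi_{b_i}(\gamma)$ with finite cokernel.
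\end{theorem}

The proof evaluates a functor $\fG$ on elementary $\Z_p[[T]]$-modules. It uses that pseudo-null modules are finite, and that a nonzero power series vanishes at only finitely many characters. Both facts fail when $\dim G>1$.

We work in the following setting, which is fixed from now on.
\begin{quote}
$F$ is a global field of characteristic different from $p$, or a finite extension of $\Q_p$. $A$ is any abelian variety over $F$. $F_\infty/F$ is a Galois extension, ramified at finitely many places, whose group $G$ is a uniform pro-$p$ group of dimension $d\ge1$.
\end{quote}
Uniformity is only a normalization. Every compact $p$-adic Lie group has an open uniform subgroup, and replacing $F$ by its fixed field does not change $M$.

\begin{ques}\label{q1}
What is the analogue of Theorem \ref{thm:lee} in this setting?
\end{ques}

\begin{ques}\label{q2}
Can $M$ be recovered from $X$? What does $M$ say about the points of $A$ over the finite layers?
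\end{ques}

The strongest answer to Question \ref{q1} that one could hope for is the following.

\begin{ques}\label{q3}
Is the torsion submodule $M_\tor$ always pseudo-isomorphic to a direct sum of modules $\Lambda/\Lambda\Phi_b(g)$ with $g\in G\smallsetminus\{1\}$?
\end{ques}

\subsection{Main theorems and their consequences}

All subgroups below are closed. For a normal subgroup $N$ of $G$, let $I(N)$ be the kernel of $\Lambda\to\Z_p[[G/N]]$. We call $N$ \emph{isolated} if $G/N$ is torsion-free. Let $\Irr(G)$ be the set of irreducible $\Qb_p$-representations of $G$ with open kernel.

\begin{definition}
(1) A \emph{cyclotomic element} of $\Lambda$ is an element $\Phi_b(\gamma)$, where $\gamma\neq1$ topologically generates an isolated normal subgroup of $G$.

(2) A prime ideal of $\Lambda$ is \emph{special} if it is minimal over $I(N)$ for some normal subgroup $N$.

(3) A statement holds \emph{for generic $\rho$} if there are finitely many nontrivial normal subgroups $N_1,\dots,N_k$ such that it holds for every $\rho\in\Irr(G)$ that is trivial on none of them.
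\end{definition}

In (3), the exceptions factor through finitely many quotients of dimension less than $d$. Any finite set of representations may be counted among the exceptions. If $\Lie G$ is simple or one-dimensional, ``generic'' means ``all but finitely many''.

For $G=\Z_p^d$, the special primes are the kernels of the substitutions $\gamma_1\mapsto\zeta_1,\dots,\gamma_k\mapsto\zeta_k$, where $\gamma_1,\dots,\gamma_d$ is a basis of $G$, $0\le k\le d$, and the $\zeta_i$ are $p$-power roots of unity.

We write $\sim$ for pseudo-isomorphism. This notion and that of a completely faithful module are recalled in \S\ref{sec:not}.

\begin{main}\label{A}
\begin{enumerate}
\item There are cyclotomic elements $\pi_1,\dots,\pi_t$ and a completely faithful cyclic module $C$, possibly zero, such that
\[
M_\tor\sim C\oplus\bigoplus_{i=1}^t\Lambda/\Lambda\pi_i .
\]
\item There are special primes $P_1,\dots,P_s$ and quotients $M_1,\dots,M_s$ of $M$ such that $M\to\bigoplus_i M_i$ is injective and every nonzero submodule of $M_i$ has annihilator $P_i$.
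\item If $G\simeq\Z_p^d$, there is an injection with pseudo-null cokernel
\[
M\hookrightarrow M^{**}\oplus\bigoplus_{j=1}^u\Lambda/Q_j ,
\]
where $M^{**}$ is the reflexive hull of $M$ and the $Q_j$ are nonzero special primes.
\end{enumerate}
\end{main}

\begin{remark}
(1) For $d=1$, part (3) is Theorem \ref{thm:lee}. For $d>1$, parts (2) and (3) also constrain the pseudo-null submodule of $M$, in every codimension.

(2) Every torsion module is pseudo-isomorphic to the sum of a completely faithful module and a bounded one. The content of part (1) is that the bounded summand is semisimple with cyclotomic factors. In particular, $M_\tor$ is completely faithful if $\Lie G$ has no one-dimensional ideal.
\end{remark}

Put $G_n=G^{p^n}$ and $F_n=F_\infty^{G_n}$. Following Lee, for a finitely generated $\Lambda$-module $Y$ we define
\[
\fG(Y):=\varprojlim_n\,Y_{G_n}[p^\infty]\ \subset\ \varprojlim_n Y_{G_n}=Y .
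\]
The next two theorems answer Question \ref{q2}.

\begin{main}\label{B}
Let $F$ be a number field. Suppose that, for all $n$, the group $\Sha_{F_n}(A)_p$ and the cokernel of $\Sel_{F_n}(A)_p\to\Sel_{F_\infty}(A)_p^{G_n}$ are finite.
\begin{enumerate}
\item $\Sha_{F_\infty}(A)_p^\vee=\fG(X)$, and this is a torsion $\Lambda$-module.
\item For a cyclotomic element $\pi$, the multiplicity of $\Lambda/\Lambda\pi$ in Theorem \ref{A}(1) is the rank of $X_\tor/\pi X_\tor$ over $\Lambda/\Lambda\pi$.
\item Let $G\simeq\Z_p^d$ and $X_\tor\sim\bigoplus_i\Lambda/f_i^{l_i}\oplus\bigoplus_j\Lambda/\pi_j^{e_j}$. Here the exponents are positive, the $\pi_j$ are cyclotomic, and the $f_i$ are irreducible and prime to all cyclotomic elements. Then
\[
M_\tor\sim\bigoplus_j\Lambda/\pi_j,\qquad
\Sha_{F_\infty}(A)_p^\vee\sim\bigoplus_i\Lambda/f_i^{l_i}\oplus\bigoplus_j\Lambda/\pi_j^{e_j-1}.
\]
\end{enumerate}
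\end{main}

\begin{main}\label{C}
Let $F$ be a global field and $r=\rank_\Lambda M$. Let $m_\rho(A)$ be the multiplicity of $\rho\in\Irr(G)$ in $A(F_\infty)\otimes\Qb_p$.
\begin{enumerate}
\item For every $\varepsilon>0$ we have $m_\rho(A)\le(r+\varepsilon)\dim\rho$ for generic $\rho$. Under the hypotheses of Theorem \ref{B} we also have $m_\rho(A)\ge(r-\varepsilon)\dim\rho$ for generic $\rho$.
\item $M$ has a nonzero annihilator if and only if there are finitely many Galois subextensions $F^{(i)}/F$ of $F_\infty/F$, each of dimension less than $d$, with $A(F_\infty)\otimes\Q=\sum_iA(F^{(i)})\otimes\Q$.
\end{enumerate}
\end{main}

For example, if $\Lie G$ is simple and $X$ is torsion, then $m_\rho(A)=o(\dim\rho)$ as $\rho$ runs through $\Irr(G)$.

By Theorem \ref{A}(3), the answer to Question \ref{q3} is yes when $G$ is abelian. It is no already for a non-abelian group of dimension two.

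\begin{main}\label{D}
Let $p=5$, let $A$ be the elliptic curve $y^2=x^3-4x$, and let $F_\infty=F(\mu_{5^\infty},a^{1/5^\infty})$. Consider either of the following cases.
\begin{enumerate}
\item[(a)] $F=\F_{361}(s)$ and $a=s^2-1$.
\item[(b)] $F=\Q(\zeta_{20})$ and $a=2(\zeta_{20}+\zeta_{20}^{-1})-3$. In this case assume that $\Sha_{F_n}(A)_5$ is finite for all $n$.
\end{enumerate}
Then $M$ is torsion, completely faithful and not pseudo-null. For every $g\in G\smallsetminus\{1\}$, the modules $M$ and $\Lambda/\Lambda(g-1)$ have no common composition factor modulo pseudo-null modules.
\end{main}

\begin{remark}
Since $\Phi_b(g)$ divides $g^{p^b}-1$, the summand $C$ in Theorem \ref{A} can be neither omitted nor replaced by a sum of modules $\Lambda/\Lambda\Phi_b(g)$. This is unconditional over function fields. Over number fields we prove it only under the finiteness assumption in (b). We do not classify the modules $C$ that occur.
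\end{remark}

Theorems \ref{A}--\ref{C} rest on the following algebraic result. For a finitely generated $\Lambda$-module $Y$, put $m_\rho(Y)=\dim_{\Qb_p}\Hom_\Lambda(Y,\rho)$.

\begin{main}\label{E}
Let $G$ be any uniform pro-$p$ group.
\begin{enumerate}
\item If $0\ne f\in\Lambda$, then $\rho(f)\neq0$ for generic $\rho$.
\item For every finitely generated $Y$ and every $\varepsilon>0$, we have $\bigl|\,m_\rho(Y)/\dim\rho-\rank_\Lambda Y\bigr|<\varepsilon$ for generic $\rho$.
\end{enumerate}
\end{main}

\subsection{Comparison with earlier work}

\begin{itemize}
\item For $d=1$, Theorems \ref{A}, \ref{B} and \ref{C} correspond to Theorems A and B, Corollary 3.0.6, Theorem 2.1.5 and Remark 2.1.6 of \cite{Lee}. Our proofs of $\fG(M)=0$ and of Theorem \ref{B}(1) follow Lee's. Fine and signed variants of Theorem \ref{thm:lee} over $\Z_p$-extensions are in \cite{Lei,GK,Lim}.

\item Lim, Qin and Wang \cite[Proposition 3.1]{LQW} treat an ordinary elliptic curve over a $\Z_p^2$-extension containing the cyclotomic $\Z_p$-extension $F_\cyc$. They assume that the Selmer group over $F_\cyc$ is cofinitely generated over $\Z_p$, and they describe $M$ over the one-variable ring $\Z_p[[\Gal(F_\infty/F_\cyc)]]$. Theorem \ref{A} needs none of these hypotheses and works over the whole of $\Lambda$.

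\item For $G=\Z_p^d$, Theorem \ref{E}(1) is due to Monsky \cite[Theorem 2.6]{Mo}, and the abelian cases of our results need only his theorem. Lai, Longhi, Tan and Trihan \cite{LLTT} already applied it to the divisible parts of Selmer groups in $\Z_p^d$-extensions. Their ``simple elements'' are our cyclotomic elements. We borrow from Monsky the plan of a compactness argument combined with induction on the dimension.

\item Harris \cite{Ha} proved that $\rank_{\Z_p}Y_{G_n}=p^{dn}\rank_\Lambda Y+O(p^{(d-1)n})$. See \cite{HL} for bounds of this kind on Mordell--Weil ranks. Such a formula is an average over $\Irr(G/G_n)$, whereas Theorem \ref{E}(2) treats one representation at a time. The passage from (1) to (2) adapts an argument of Stafford \cite{St}. Compare the treatment of rank functions on simple Noetherian rings in \cite{JL}.

\item Faithfulness of induced modules and two-sided ideals of $\Lambda$ have been studied for particular classes of groups, for instance in \cite{AW,JW}. We consider only the ideals cut out by Artin representations, but for all uniform groups.

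\item Completely faithful Selmer groups over Kummer towers were found by Hachimori and Venjakob \cite{HV}, whose descent argument we use in Section \ref{sec:D}. Growth forced by root numbers in such towers is studied in \cite{CFKS}. The points in case (a) are those of Tate and Shafarevich \cite{TS}.
\end{itemize}

\subsection{Organization}

\begin{itemize}
\item Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D} prove Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} respectively.
\item The appendix proves Theorem \ref{E} and characterizes the special primes. It does not depend on Sections \ref{sec:A}--\ref{sec:D}.
\end{itemize}

\subsection{Notation}\label{sec:not}

Modules are left modules, and ideals are two-sided unless we say otherwise. Pontryagin duals carry the contragredient action. We put $\Omega(G)=\F_p[[G]]$, and $\fg=\Lie G$ is the Lie algebra over $\Q_p$. We use the following standard facts. See \cite[Chapters 4, 7, 9]{DDMS} for (F1) and the first sentence of (F2), and \cite{Ch,CSS,Ve1} for the rest.

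\begin{itemize}
\item[(F1)] Every normal subgroup of $G$ has finite index in an isolated normal subgroup $N$, and then $N$ and $G/N$ are uniform. Every ideal of $\fg$ is $\Ad(G)$-stable and is the Lie algebra of an isolated normal subgroup. Hence a subgroup whose Lie algebra contains a nonzero ideal of $\fg$ contains a nontrivial normal subgroup of $G$.

\item[(F2)] $\Lambda$ and $\Omega(G)$ are local Noetherian domains. Moreover $\Lambda$ is a maximal order in its skew field of fractions $\mathcal Q$: if $\fc\ne0$ is an ideal and $x\in\mathcal Q$ satisfies $x\fc\subset\fc$ or $\fc x\subset\fc$, then $x\in\Lambda$.

\item[(F3)] A finitely generated module $Y$ is \emph{pseudo-null} if $\Ext^i_\Lambda(Y,\Lambda)=0$ for $i=0,1$. Equivalently, $\log|Y/\fm^nY|=O(n^{d-1})$, where $\fm$ is the maximal ideal. (This is seen on the graded module for a Lazard filtration, whose graded ring is a polynomial ring in $d+1$ variables.) Pseudo-null modules form a Serre subcategory. We write $[Y]$ for the image of $Y$ in the quotient category, and $Y\sim Y'$ if $[Y]\simeq[Y']$.

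\item[(F4)] Let $Y$ be finitely generated and torsion. Then $[Y]$ has finite length. We call $Y$ or $[Y]$ \emph{bounded} if $\fa Y$ is pseudo-null for some ideal $\fa\neq0$, and \emph{completely faithful} if $[Y]$ has no nonzero bounded subquotient. The object $[Y]$ is the direct sum of a bounded object and a completely faithful one, and the latter comes from a cyclic module.
\end{itemize}

Let $N$ be an isolated normal subgroup, and let $g_1,\dots,g_e$ lift a minimal set of generators of $G/N$. Then $(x,n)\mapsto g_1^{x_1}\cdots g_e^{x_e}n$ is a homeomorphism $\Z_p^e\times N\to G$. Putting $\beta^\alpha=(g_1-1)^{\alpha_1}\cdots(g_e-1)^{\alpha_e}$, we get
\begin{equation}\label{eq:expand}
\Lambda=\prod_{\alpha\in\mathbb N^e}\beta^\alpha\,\Z_p[[N]],\qquad \Omega(G)=\prod_{\alpha\in\mathbb N^e}\beta^\alpha\,\Omega(N).
\end{equation}

For $\rho\in\Irr(G)$ the ideal $\ann(\rho)\subset\Lambda$ is prime, because $\rho(\Lambda)$ spans a matrix algebra. For every normal subgroup $N$, the ideal $I(N)$ is the intersection of the $\ann(\rho)$ with $\rho$ trivial on $N$.

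\section{The limit Mordell--Weil group}\label{sec:A}

Call a finitely generated module $Y$ \emph{residually Artin} if $\fG(Y)=0$. Since $\fG(Y)$ is the kernel of $Y\to\prod_nY_{G_n}\otimes\Qb_p$, this says that the $\Lambda$-maps $Y\to\rho$, for $\rho\in\Irr(G)$, separate the points of $Y$. The property passes to submodules. The image of a nonzero map $Y\to\rho$ spans $\rho$, so a residually Artin module satisfies
\begin{equation}\label{eq:ann}
\ann(Y)=\bigcap_{m_\rho(Y)\neq0}\ann(\rho).
\end{equation}
Put $L_n=(A(F_n)\otimes\Q_p/\Z_p)^\vee$. This is a free $\Z_p$-module of finite rank on which $G_n$ acts trivially.

\begin{lemma}\label{lem:M}
$M$ is finitely generated and residually Artin. The cokernel of $M\to L_n$ has $\Z_p$-rank at most $2d\dim A$.
\end{lemma}

\begin{proof}
If $F$ is global, let $F^S$ be its maximal extension unramified outside a sufficiently large finite set $S$. If $F$ is local, let $F^S=\overline F$. By Kummer theory $M^\vee$ embeds in $H^1(F^S/F_\infty,A[p^\infty])$. The $G$-invariants of this group are cofinitely generated over $\Z_p$, by inflation--restriction. So $M$ is finitely generated by Nakayama's lemma. It is residually Artin because $M=\varprojlim L_n$.

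The kernel of $A(F_n)\otimes\Q_p/\Z_p\to M^\vee$ embeds in $H^1(G_n,A(F_\infty)[p^\infty])$. This group has corank at most $2d\dim A$, since $G_n$ has $d$ generators.
\end{proof}

\subsection{Two lemmas on bounded modules}

\begin{lemma}\label{lem:cyc}
Let $\pi=\Phi_b(\gamma)$ be cyclotomic. Then $\Lambda\pi=\pi\Lambda$, and $D=\Lambda/\Lambda\pi$ is a domain which is residually Artin as a $\Lambda$-module. The object $[D]$ is simple, and a finitely generated $D$-module of rank $s$ is pseudo-isomorphic to $D^s$.
\end{lemma}

\begin{proof}
Let $N$ be generated by $\gamma$. A $G$-conjugate of $\pi$ has the form $\Phi_b(\gamma^u)$ with $u\in\Z_p^\times$, so it is an associate of $\pi$ in $\Z_p[[N]]$. Hence $\Lambda\pi=\pi\Lambda$.

If $b=0$, then $D=\Z_p[[G/N]]$ is a domain. Let $b\geq1$. By \eqref{eq:expand} and its mirror image, $D$ is a product of copies of $\Z_p[\zeta_{p^b}]$ as a module over $\Z_p[[N]]$ on either side. So $t=\gamma-1$ is not a zero divisor in $D$, and $\bigcap_nt^nD=0$. Also $tD=Dt$, and $D/tD=\Omega(G/N)$ is a domain. Therefore $D$ is a domain.

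Right multiplication by $(\gamma^{p^b}-1)/\pi$ embeds $D$ in $\Z_p[[G/N^{p^b}]]$, which is residually Artin.

For $0\neq x\in D$, right multiplication by $x$ is an injective endomorphism of the finite length object $[D]$. So $D/Dx$ is pseudo-null, and hence so is every finitely generated torsion $D$-module. Finally $[D]\ne0$, because $\Ext^1_\Lambda(D,\Lambda)=\Lambda/\pi\Lambda$. The remaining assertions follow.
\end{proof}

A pseudo-null module can be faithful, so a bounded module can have zero annihilator. The next lemma deals with this.

\begin{lemma}\label{lem:bdd}
Let $Y$ be finitely generated, and let $\fa\neq0$ be an ideal such that $W=\fa Y$ is pseudo-null. Put $Y[\fa]=\{y\in Y:\fa y=0\}$. Then $Y/Y[\fa]$ is pseudo-null.
\end{lemma}

\begin{proof}
For an ideal $\fc\ne0$ and $x\in\mathcal Q$, (F2) gives
\[
x\fc\subset\Lambda\iff\fc x\fc\subset\fc\iff\fc x\subset\Lambda .
\]
So the bimodule $\fb=\{x\in\mathcal Q:x\fa\subset\Lambda\}$ satisfies $\fa\fb\subset\Lambda$, and it is finitely generated on each side.

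Take $\fc=\fb\fa$. If $\fc x\subset\Lambda$, then $x\fb\fa\subset\Lambda$, so $x\fb\subset\fb$. Hence $x\fc\subset\fc$ and $x\in\Lambda$. This means that $\Ext^1_\Lambda(\Lambda/\fc,\Lambda)=0$. Thus $\Lambda/\fc$ is pseudo-null, and so is $Y/\fc Y$.

Define
\[
\fb\otimes_\Lambda W\to Y/Y[\fa],\qquad x\otimes\sum_ja_jy_j\mapsto\sum_j(xa_j)y_j\qquad(a_j\in\fa).
\]
This is well defined: if $\sum a_jy_j=0$ and $a\in\fa$, then $a\sum(xa_j)y_j=(ax)\sum a_jy_j=0$. The cokernel is a quotient of $Y/\fc Y$. So it suffices to show that $W'=\fb\otimes_\Lambda W$ is pseudo-null.

The right module $\fb/\fm\fb$ is finite, so $\fb\fm^c\subset\fm\fb$ for some $c$. Hence $\fb\fm^{cn}\subset\fm^n\fb$ for all $n$, and $W'/\fm^nW'$ is a quotient of $\fb\otimes_\Lambda(W/\fm^{cn}W)$. This gives
\[
\log|W'/\fm^nW'|\le\dim_{\F_p}(\fb/\fb\fm)\cdot\log|W/\fm^{cn}W|=O(n^{d-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}
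We use only that $M$ is finitely generated and residually Artin.

\begin{proof}[Proof of (1)]
By (F4) and Lemma \ref{lem:bdd}, the bounded summand of $[M_\tor]$ is $[B]$ for a submodule $B\subset M$ with $\ann(B)\neq0$. By \eqref{eq:ann} and Theorem \ref{E}(1), there are nontrivial normal subgroups $N_1,\dots,N_k$ such that each $\rho$ with $m_\rho(B)\ne0$ is trivial on some $N_i$.

Suppose $\dim N_i=1$. By (F1), $N_i$ is generated by some $\gamma^{p^n}$, where $\gamma$ generates an isolated normal subgroup. So $I(N_i)$ is the product of the ideals $\Lambda\Phi_b(\gamma)$ for $0\le b\le n$. If $\rho$ is trivial on $N_i$, the prime $\ann(\rho)$ contains one of these ideals.

We thus have finitely many ideals $\fa_j$ such that every map $B\to\rho$ kills some $\fa_jB$. Each $\fa_j$ is either $I(N)$ with $\dim N\ge2$, or $\Lambda\pi$ with $\pi$ cyclotomic. Since $B$ is residually Artin,
\[
B\hookrightarrow\bigoplus_jB/\fa_jB .
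\]
The summands of the first kind are pseudo-null by (F3). Those of the second kind are pseudo-isomorphic to powers of $\Lambda/\Lambda\pi$, by Lemma \ref{lem:cyc}. So $[B]$ is a subobject of a finite direct sum of simple objects $[\Lambda/\Lambda\pi]$. It is therefore such a sum itself.
\end{proof}

\begin{proof}[Proof of (2)]
Call a nonzero submodule $Y\subset M$ \emph{$P$-prime} if all its nonzero submodules have annihilator $P$. Then $P$ is prime. It is special by \eqref{eq:ann} and Proposition \ref{prop:special}. Every nonzero submodule of $M$ contains a $P$-prime submodule for some $P$: take a nonzero submodule with maximal annihilator.

Only finitely many $P$ occur. Indeed, let $Y_1,\dots,Y_k$ be prime submodules for distinct $P_1,\dots,P_k$, with $P_k$ minimal among these. Then $Y_k\cap\sum_{i<k}Y_i$ is killed by $P_1\cdots P_{k-1}\not\subset P_k$, so it is zero. By induction the sum of the $Y_i$ is direct. As $M$ is Noetherian, the claim follows.

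For such a $P$, let $M_P$ be the quotient of $M/PM$ by its largest submodule whose annihilator strictly contains $P$. Since $P$ is prime, this submodule exists, and every nonzero submodule of $M_P$ has annihilator $P$.

Let $Y$ be $P$-prime. If a map $M\to\rho$ is nonzero on $Y$, then $P\rho=0$, so the map kills $PM$. Hence $Y\cap PM=0$, and it follows that $Y$ injects into $M_P$. Thus the kernel of $M\to\bigoplus_PM_P$ contains no prime submodule, and is zero.
\end{proof}

\begin{proof}[Proof of (3)]
Now $\Lambda$ is commutative, so every torsion module is bounded. By (1) and \cite[Chapter V, \S1]{NSW}, there is a map $M\to M^{**}\oplus\bigoplus_i\Lambda/\pi_i$ with pseudo-null kernel and cokernel. The associated primes of the kernel have height at least two. By the proof of (2), the kernel injects into the sum of the $M_P$ with $P$ of height at least two. Each such $M_P$ is torsion-free over $\Lambda/P$, so it embeds in a finite power of the pseudo-null module $\Lambda/P$. Adding these maps gives the required injection.
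\end{proof}

\section{Selmer and Tate--Shafarevich groups}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By hypothesis, the image of $A(F_n)\otimes\Q_p/\Z_p$ in $\Sel_{F_\infty}(A)_p^{G_n}$ has finite index. So it is the maximal divisible subgroup, and its orthogonal in $X$ is the kernel of $X\to X_{G_n}\otimes\Q_p$. The union of these images is $M^\vee$. By \eqref{eq:kummer} we get $\Sha_{F_\infty}(A)_p^\vee=\fG(X)$.

The module $X/X_\tor$ embeds in a free module, so it is residually Artin. Hence $\fG(X)\subset X_\tor$.

(2) Put $D=\Lambda/\Lambda\pi$ and $r_\pi(Y)=\rank_D(Y/\pi Y)$. This is also the rank of $\Hom_\Lambda(Y,D)$. Since $D$ is residually Artin, every map $X\to D$ kills $\fG(X)$. Hence $r_\pi(X)=r_\pi(M)$.

For any $Y$ we have $Y_\tor\cap\pi Y=\pi Y_\tor$, and so $r_\pi(Y)=r_\pi(Y_\tor)+r_\pi(Y/Y_\tor)$. By (1), $X/X_\tor=M/M_\tor$. Therefore $r_\pi(X_\tor)=r_\pi(M_\tor)$.

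Multiplication by $\pi$ is semilinear for an automorphism of $\Lambda$, so $Y\mapsto Y/\pi Y$ respects $\sim$. The module $C/\pi C$ is pseudo-null because $C$ is completely faithful. If $\Lambda\pi_i\ne\Lambda\pi$, then $\Lambda/(\Lambda\pi+\Lambda\pi_i)$ is pseudo-null by Lemma \ref{lem:cyc}. So $r_\pi(M_\tor)$ is the multiplicity in question.

(3) Localize the exact sequence $0\to\fG(X)\to X_\tor\to M_\tor\to0$ at a prime $P$ of height one. If $P$ is not generated by a cyclotomic element, the last term vanishes by Theorem \ref{A}. If $P=(\pi)$ with $\pi$ cyclotomic, the last term is killed by $\pi$. By (2) it is then the whole of the localization of $X_\tor/\pi X_\tor$. Both formulas follow.
\end{proof}

\section{Estimates for the multiplicities}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\rho\in\Irr(G/G_n)$. The representation $A(F_n)\otimes\Q$ is self-dual, so $m_\rho(A)=m_\rho(L_n)$. By Lemma \ref{lem:M},
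\[
\sum_{\rho\in\Irr(G/G_n)}\max\{0,\ m_\rho(A)-m_\rho(M)\}\le2d\dim A
\]
for all $n$. Hence
\begin{equation}\label{eq:mult}
m_\rho(A)\le m_\rho(M)\quad\text{for all but finitely many }\rho .
\end{equation}
Under the hypotheses of Theorem \ref{B}, the map $X_{G_n}\to L_n$ has finite kernel. Then $m_\rho(A)\ge m_\rho(X)\ge m_\rho(M)$ for all $\rho$. Part (1) now follows from Theorem \ref{E}(2).

Suppose $\ann(M)\neq0$. By Theorem \ref{E}(1), \eqref{eq:ann} and \eqref{eq:mult}, there are finitely many nontrivial normal subgroups $N_i$ such that every $\rho$ with $m_\rho(A)\ne0$ is trivial on one of them. We take $F^{(i)}=F_\infty^{N_i}$.

Conversely, given the fields $F^{(i)}$, put $N_i=\Gal(F_\infty/F^{(i)})$. The nonzero ideal $\prod_iI(N_i)$ kills every $L_n$, and therefore kills $M$.
\end{proof}

\section{The completely faithful summand}\label{sec:D}

We keep the notation of Theorem \ref{D}. Put $F_\cyc=F(\mu_{5^\infty})$ and $H=\Gal(F_\infty/F_\cyc)\simeq\Z_5(1)$. In both cases $G\simeq\Z_5\rtimes(1+5\Z_5)$, which is uniform. Choose $\gamma\in G$ with cyclotomic character $361=19^2$. It generates $G/H$, since $361\equiv11\pmod{25}$.

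The curve $A$ has complex multiplication by $\Z[i]$, and its trace of Frobenius at $19$ is $0$. So the Frobenius of $\F_{361}$ acts on $A[5^\infty]$ as $-19$, which is $1$ modulo $5$. The proof rests on the fact that $-19$ is not a root of unity times an integral power of $361$.

\subsection{Descent to the cyclotomic tower}

\begin{lemma}\label{lem:base}
In case (b), $\Sel_{F_\cyc}(A)_5$ is finite.
\end{lemma}

\begin{proof}
The curve $A/\Q$ has conductor $64$ and root number $+1$. Its period lattice is $\omega\Z[i]$ with $\omega>0$, and $L(A,1)=\omega/2$ \cite[curve 64A1]{Cr}. Its newform $f$ has Fourier coefficients supported on $n\equiv1\pmod 4$, so $f(z+\frac14)=if(z)$. For $\tau\in\Q$ put
\[
\ell(\tau)=\int_{\tau/8}^{i\infty}f(z)\,dz\Big/\int_0^{i\infty}f(z)\,dz .
\]
The translation by $\frac14$, the Fricke involution and complex conjugation give
\[
\ell(\tau+2)=i\,\ell(\tau),\qquad\ell(-1/\tau)=1-\ell(\tau),\qquad\ell(-\tau)=\overline{\ell(\tau)} .
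\]
Start from $\ell(0)=1$. At $-2,\frac12,\frac52,-\frac25,\frac85$ the values of $\ell$ are
\[
-i,\quad 1+i,\quad -1+i,\quad 2-i,\quad 1+2i .
\]
At $2,-\frac12,\frac32,-\frac23,\frac43,-\frac34,\frac54,-\frac45,\frac{16}5$ they are
\[
i,\quad 1-i,\quad 1+i,\quad -i,\quad 1,\quad 0,\quad 0,\quad 1,\quad -1 .
\]
So $\ell(8j/5)=1+2i,\,-1,\,-1,\,1-2i$ for $j=1,2,3,4$. For every nontrivial character $\chi$ modulo $5$, the sum $\sum_j\bar\chi(j)\ell(8j/5)$ is $4$ or $4i$. Birch's formula then gives $|L(A,\chi,1)|=4L(A,1)/\sqrt5$.

We have $L(A/F,s)=\prod_{\chi\bmod5}L(A,\chi,s)^2$, and $F$ has discriminant $d_F=2^85^6$. Hence $L(A/F,1)\sqrt{d_F}/\omega^8$ is, up to sign, a power of $2$.

Burungale and Flach \cite{BF} proved the full Birch--Swinnerton-Dyer conjecture for an elliptic curve $A/F$ with complex multiplication by the integers of an imaginary quadratic field $k$, provided that $F(A_\tor)/k$ is abelian and $L(A/F,1)\ne0$. These conditions hold here. The period of $A/F$ is $\omega^8$ times a power of $2$. The Tamagawa numbers are at most $4$. Also $A(F)[5]=0$, since $A$ has $64$ points over the residue field $\F_{81}$ at a prime above $3$. We conclude that $\Sel_F(A)_5=0$.

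The primes of $F$ above $5$ have residue field $\F_5$, over which $A$ is ordinary and has $4$ points. Let $f_A$ be a characteristic power series of $\Sel_{F_\cyc}(A)_5^\vee$. By \cite[Theorem 4.1]{Gr}, $f_A(0)$ equals
\[
|\Sel_F(A)_5|\cdot\prod_vc_v\cdot\prod_{v\mid5}|\tilde A(\F_5)|^2\Big/|A(F)[5^\infty]|^2
\]
up to a $5$-adic unit, where the $c_v$ are the Tamagawa numbers. So $f_A$ is a unit.
\end{proof}

In case (b), $\zeta_{20}+\zeta_{20}^{-1}$ is a root of $x^4-5x^2+5$. So the norm of $a$ from the real subfield $F^+$ to $\Q$ is $-19$. Since $19\equiv-1\pmod{20}$, the ideal $\fq=(a)$ is a prime of $F$ with residue field $\F_{361}$. It is inert in $F_\cyc/F$, with Frobenius $\gamma$, and totally ramified in $F_\infty/F_\cyc$.

\begin{lemma}\label{lem:descent}
In both cases $M_H$ is finitely generated over $\Z_5$, and $\gamma$ acts on $M_H\otimes\Q_5$ as $-19$.
\end{lemma}

\begin{proof}
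Frobenius acts on $A[5^\infty](-1)$ as $-19/361=(-19)^{-1}$. So it suffices to show that, up to finite groups, $(M^\vee)^H$ is a subquotient of a finite power of $A[5^\infty](-1)$. Since $H$ has cohomological dimension one, restriction maps $H^1(F^S/F_\cyc,A[5^\infty])$ onto $H^1(F^S/F_\infty,A[5^\infty])^H$. The latter group contains $(M^\vee)^H$.

In case (a), take $S=\{1,-1,\infty\}$. The points of $A[5^\infty]$ are rational over $F_\cyc$. Kummer theory for the functions $s\pm1$ gives $H^1(F^S/F_\cyc,A[5^\infty])\simeq A[5^\infty](-1)^2$, as required.

In case (b), the cokernel of $\Sel_{F_\cyc}(A)_5\to\Sel_{F_\infty}(A)_5^H$ is a subquotient of the sum, over the places $w$ of $F_\cyc$, of the groups
\[
\ker\bigl(H^1(F_{\cyc,w},A)[5^\infty]\to H^1(F_{\infty,w},A)[5^\infty]\bigr).
\]
If $w\nmid5\fq$, then $w$ splits completely in $F_\infty$ and the kernel is zero. If $w\mid5$, then by \cite[Proposition 4.8]{CG} the kernel is $H^1(H_w,\tilde A(k_w)[5^\infty])$, where $k_w$ is the residue field of $F_{\infty,w}$. It vanishes because $k_w/\F_5$ is a pro-$5$ extension and $|\tilde A(\F_5)|=4$. At the unique place above $\fq$, the kernel is $\Hom(H,A[5^\infty])=A[5^\infty](-1)$. Lemma \ref{lem:base} completes the proof.
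\end{proof}

\subsection{Growth of the rank}

\begin{lemma}\label{lem:growth}
In both cases $\rank_\Z A(F_n)$ is unbounded.
\end{lemma}

\begin{proof}
(a) Let $n\geq1$ and $q=19^{5^{n-1}}$, so that $2\cdot5^n$ divides $q+1$. The field $F_\infty$ contains the function field of the curve $s^2=u^{5^n}+1$ over $\F_{q^2}$. This curve is dominated by the Hermitian curve $s^{q+1}=u^{q+1}+1$, so the Frobenius of $\F_{q^2}$ acts on its Jacobian as $-q$. The same holds for $A$. By Tate's isogeny theorem, the Jacobian is isogenous to $A^{(5^n-1)/2}$. This gives at least $(5^n-1)/2$ independent points.

(b) Let $n\ge1$ and $K=F(\mu_{5^n})$, with real subfield $K^+$. Then $K=K^+(i)$, and $V_5A$ over $K^+$ is $\Ind_K^{K^+}\psi$ for a character $\psi$ of $\Gal(\overline K/K)$. Let $\chi$ be the Kummer character of $a^{1/5^n}$ over $K$. It has order $5^n$ and is unramified outside $5\fq$. Since $a$ is real, complex conjugation sends $\chi$ to $\chi^{-1}$. Having odd order, $\chi$ is then trivial on the ideles of $K^+$.

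Thus $\Ind\psi$ and $\Ind\psi\chi$ come from Hilbert newforms over $K^+$ of parallel weight two and trivial central character. For the self-dual $p$-adic representation $V$ of such a form, with $p$ odd, Nekov\'a\v r \cite{Ne} proved that the root number is $(-1)^{\dim H^1_f(K^+,V)}$. By Lemma \ref{lem:base}, $\Ind\psi$ has root number $+1$.

We compare the local root numbers of $\Ind\psi$ and $\Ind\psi\chi$ at each place $v$ of $K^+$, normalizing $\psi$ to be unitary. Let $w$ be a place of $K$ above $v$.
\begin{itemize}
\item If $v$ splits in $K$, their ratio is $\chi_w(-1)=1$. This covers all $v\mid5$.
\item If $v$ does not split and $w\nmid\fq$, then $w$ is complex or $\chi_w$ is unramified. So $\chi_w$ is fixed by conjugation, and hence trivial. The ratio is $1$.
\item There is one place $w$ above $\fq$, and $K_w/K^+_v$ is unramified and quadratic. Here $\psi_w$ is unramified with value $-1$ on a uniformizer, and $\chi_w$ has conductor exponent $1$. Use an additive character of level $0$ on $K_v^+$, composed with the trace. The ratio is then $\epsilon(\psi_w\chi_w)/\epsilon(\psi_w)=-\epsilon(\chi_w)$. As $\chi_w$ is trivial on $(K_v^+)^\times$, the theorem of Fr\"ohlich and Queyrut \cite{FQ} gives $\epsilon(\chi_w)=\chi_w(\delta)$ for any $\delta\ne0$ of trace zero. This value has square $1$ and odd order, so it is $1$. The ratio is $-1$.
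\end{itemize}
So $\Ind\psi\chi$ has root number $-1$, and $H^1_f(K,\psi\chi)\neq0$. It follows that $\chi^{-1}$ occurs in the $\Q_5$-representation $H^1_f(K(a^{1/5^n}),V_5A)$ of $\Gal(K(a^{1/5^n})/K)$. This space therefore has dimension at least $4\cdot5^{n-1}$. The Selmer coranks in the tower are thus unbounded, and by our assumption on $\Sha$ so are the ranks.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

Write $\Z_5[[H]]=\Z_5[[T]]$. By Lemma \ref{lem:descent}, $M$ is finitely generated over $\Z_5[[T]]$, and hence torsion over $\Lambda$. A $\Lambda$-module that is finitely generated over $\Z_5[[T]]$ is pseudo-null if and only if it is $\Z_5[[T]]$-torsion \cite{Ve2}. By Lemmas \ref{lem:M} and \ref{lem:growth}, $M\otimes\Q_5$ is infinite-dimensional. So $M$ is not pseudo-null.

Let $Y$ be a $\Lambda$-module that is finitely generated over $\Z_5[[T]]$. Let $e(Y)$ be the set of eigenvalues of $\gamma$ on $(Y/TY)\otimes\Q_5$. This set is nonempty if $Y$ is not pseudo-null. We claim that every subquotient $Y'=Y_1/Y_2$ of $Y$ satisfies
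\begin{equation}\label{eq:eigen}
e(Y')\subset361^{\Z}\cdot e(Y).
\end{equation}
By the Artin--Rees lemma, $Y_1\cap T^nY\subset TY_1$ for some $n$. So $Y'/TY'$ is a subquotient of $Y/T^nY$. Since $\gamma T\gamma^{-1}\equiv361\,T\pmod{T^2}$, the module $T^jY/T^{j+1}Y$ is a quotient of $(Y/TY)(j)$. This proves \eqref{eq:eigen}.

Now let $Y=\Lambda/\Lambda(g-1)$ with $g\ne1$, and suppose that $[M]$ and $[Y]$ have a common composition factor. Then $M$ and $Y$ have a common subquotient $Y'$ that is not pseudo-null.

If $g\in H$, then $g$ generates a normal subgroup. So the nonzero element $g-1$ of $\Z_5[[T]]$ kills $Y'$, which is impossible.

If $g\notin H$, then $Y/TY$ is the group ring of a finite quotient of $G/H$. So $Y$ is finitely generated over $\Z_5[[T]]$, and $e(Y)$ consists of roots of unity. Apply \eqref{eq:eigen} to $Y$ and to $M$, and use Lemma \ref{lem:descent}. We find that $-19\cdot361^j$ is a root of unity for some $j\in\Z$, which is false.

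In particular $t=0$ in Theorem \ref{A}(1), so $M$ is completely faithful. \qed

\appendix
\section{Artin representations and ideals of $\Lambda$}

In this appendix $G$ is any uniform pro-$p$ group of dimension $d\ge0$.

\subsection{Measures on homogeneous spaces}

\begin{lemma}\label{lem:radon}
Let $U$ be a subgroup of $G$ that contains no nontrivial normal subgroup of $G$. Let $H$ be an open subgroup, and let $0\neq\mu\in\Omega(G)$. Then $\mu h$ has nonzero image in $\F_p[[G/U]]$ for some $h\in H$.
\end{lemma}

\begin{proof}
View $\mu$ as an $\F_p$-valued measure on $G$. The image of $\mu h$ is the push-forward of $\mu$ under $g\mapsto ghU$.

\emph{Step 1: Taylor coefficients.} The compact analytic manifold $G/U$ is a finite disjoint union of balls. So there is a locally analytic injection $(\iota_1,\dots,\iota_k):G/U\to\Z_p^k$. Let $x\mapsto h(x)$ be the exponential chart $\Z_p^d\to G_m$. By compactness, for large $m$ we have $G_m\subset H$ and convergent expansions
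\[
\iota_j(g\,h(x)U)=\sum_{\alpha\in\mathbb N^d}c_{j,\alpha}(g)\,x^\alpha\qquad(g\in G,\ x\in\Z_p^d)
\]
with continuous functions $c_{j,\alpha}:G\to\Z_p$.

These functions separate the points of $G$. Indeed, if they all agree at $g$ and $g'$, then $g^{-1}g'$ lies in $U'=\bigcap_{h\in G_m}hUh^{-1}$. This subgroup of $U$ is normalized by $G_m$, so $\Lie U'$ is an ideal of $\fg$. By (F1) and the hypothesis on $U$, this ideal is zero. As $G$ is torsion-free, $U'=1$.

Choose $n$ such that $\mu$ has nonzero image in $\F_p[G/G_n]$. By compactness there is a finite set $\mathcal J$ of indices $(j,\alpha)$ such that the values $c_s(g)$, for $s\in\mathcal J$, determine $gG_n$. So the push-forward of $\mu$ under $(c_s)_{s\in\mathcal J}$ is nonzero.

\emph{Step 2: weights.} We choose positive integers $v_1,\dots,v_k,w_1,\dots,w_d$ and give $(j,\alpha)$ the weight $v_j+\sum_lw_l\alpha_l$. We can arrange that no index in $\mathcal J$ has the same weight as any other index, whether in $\mathcal J$ or not. To see this, first take real numbers $v_j,w_l\in(1,2)$ that are linearly independent over $\Q$. For parameters in $(1,2)$, only a fixed finite set of indices can have the weight of an element of $\mathcal J$. So the property survives a small perturbation to rational numbers. Then clear denominators.

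Let $u_e$ be the sum of the finitely many $c_{j,\alpha}$ of weight $e$, and let $r$ be an upper bound for the weights in $\mathcal J$. Each $c_s$ with $s\in\mathcal J$ is one of $u_0,\dots,u_r$. So the push-forward of $\mu$ under $(u_0,\dots,u_r)$ is nonzero. In other words
\[
\Psi(t_0,\dots,t_r)=\int_G\prod_{e=0}^r(1+t_e)^{u_e(g)}\,d\mu(g)\in\F_p[[t_0,\dots,t_r]]
\]
is nonzero.

\emph{Step 3: specialization.} Order monomials lexicographically, comparing the exponent of $t_r$ first. Let $t_0^{a_0}\cdots t_r^{a_r}$ be the least monomial of $\Psi$. Let $q>1$ be a power of $p$ exceeding all the $a_e$, and put $h=h(q^{w_1},\dots,q^{w_d})$. Then
\[
\varphi(g):=\sum_jq^{v_j}\iota_j(ghU)=\sum_{e\ge0}u_e(g)q^e .
\]
Since $(1+t)^{q^e}=1+t^{q^e}$ in characteristic $p$,
\[
\int_G(1+t)^{\varphi(g)}\,d\mu(g)\equiv\Psi(t,t^q,\dots,t^{q^r})\pmod{t^{q^{r+1}}}.
\]
The least monomial contributes a term of degree $\sum a_eq^e<q^{r+1}$. Every other monomial contributes in higher degree, because all $a_e<q$. So the integral is nonzero. As $\varphi(g)$ depends only on $ghU$, the lemma follows.
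\end{proof}

\subsection{Permutation modules}

For $\mu\in\Omega(G)$, let $\mathcal U(\mu)$ be the set of open subgroups $U$ with $\mu\,\F_p[G/U]=0$. It is stable under conjugation.

\begin{prop}\label{prop:perm}
If $\mu\neq0$, there is a finite set $\Sigma\subset G\smallsetminus\{1\}$ that meets every $U\in\mathcal U(\mu)$.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, then $\mathcal U(\mu)$ is empty. Let $d\ge1$. The space of subgroups of $G$ is the inverse limit of the finite sets of subgroups of the $G/G_n$, so it is compact. It therefore suffices to fix a subgroup $U_0$ and to find $n$ and $\Sigma$ that work for all $U\in\mathcal U(\mu)$ with $UG_n=U_0G_n$.

If $U_0$ is open, take $G_n$ inside its Frattini subgroup. Then $UG_n=U_0$ forces $U=U_0$, and one nontrivial element of $U_0$ suffices.

Suppose $U_0$ is not open. Let $N$ be the isolated normal subgroup whose Lie algebra is the largest ideal of $\fg$ contained in $\Lie U_0$. Then $\dim N<d$. Also $\Lie(U_0N)=\Lie U_0$, so $U_0N/N$ contains no nontrivial normal subgroup of $G/N$.

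\emph{Step 1: choice of $n$.} By \eqref{eq:expand}, write $\mu=\sum_\alpha\beta^\alpha\nu_\alpha$ with $\nu_\alpha\in\Omega(N)$. Let $J$ be the ideal of $\Omega(N)$ generated by all $G$-conjugates of all the $\nu_\alpha$. Let $\fm_N$ be the maximal ideal of $\Omega(N)$. The space $J/\fm_NJ$ is finite, so some open normal subgroup $H$ of $G$ acts trivially on it by conjugation. For a linear form $\lambda:J/\fm_NJ\to\F_p$, put
\[
\mu_\lambda=\sum_\alpha\lambda(\nu_\alpha)\beta^\alpha\in\Omega(G/N).
\]
Consider the finitely many pairs $(\lambda,gH)$ with $\mu_\lambda\ne0$. For each pair, apply Lemma \ref{lem:radon} to $G/N$, $U_0N/N$ and $\mu_\lambda g$. It gives $x\in gH$ such that $\mu_\lambda x$ has nonzero image in $\F_p[[G/U_0N]]$. Choose $n$ so that all these elements $\mu_\lambda x$ have nonzero image in $\F_p[G/U_0NG_n]$.

\emph{Step 2: $J$ acts as zero.} Let $U\in\mathcal U(\mu)$ satisfy $UG_n=U_0G_n$, and put $V=\F_p[G/U]$. We claim that $JV=0$. Suppose not.

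We have $JV=\bigoplus_OJ\,\F_p[O]$, where $O$ runs through the $N$-orbits on $G/U$. These orbits are indexed by $G/UN$, and $G$ permutes the summands transitively. The stabilizer $UN$ of the base orbit is a pro-$p$ group, so it fixes a nonzero linear form on the corresponding summand. Inducing this form gives a nonzero $G$-map
\[
\theta:JV\to\F_p[G/UN]
\]
that sends each $J\,\F_p[O]$ into the line spanned by $O$.

For $z\in G/U$ with image $\bar z\in G/UN$, define $\lambda_z:J\to\F_p$ by $\theta(\nu z)=\lambda_z(\nu)\bar z$. Since $N$ acts trivially on $G/UN$, the form $\lambda_z$ kills $\fm_NJ$. Equivariance gives $\lambda_{hz}(\nu)=\lambda_z(h^{-1}\nu h)$. Hence $\lambda_{hz}=\lambda_z$ for $h\in H$.

The elements $\nu_\alpha z$ generate $JV$ as a $G$-module. So there is $z=gU$ such that $\lambda=\lambda_z$ is nonzero on some $\nu_\alpha$. Then $\mu_\lambda\neq0$. For every $h\in H$,
\[
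0=\theta(\mu hz)=\sum_\alpha\beta^\alpha\,\theta(\nu_\alpha hz)=\mu_\lambda h\bar z .
\]
So $\mu_\lambda x$ has zero image in $\F_p[G/UN]$ for every $x\in Hg=gH$. Since $UN\subset U_0NG_n$, this contradicts Step 1.

\emph{Step 3: induction.} Fix a nonzero $\nu_\alpha$. By Step 2 it kills $\F_p[N/(N\cap U)]$ for every $U$ under consideration. The induction hypothesis for $N$ and $\nu_\alpha$ provides $\Sigma$.
\end{proof}

\begin{cor}\label{cor:perm}
If $\mu\ne0$, there are finitely many nontrivial normal subgroups of $G$ such that every $U\in\mathcal U(\mu)$ contains one of them.
\end{cor}

\begin{proof}
Let $\Sigma$ be as in Proposition \ref{prop:perm}. We may assume that it is nonempty. For $\sigma\in\Sigma$, let $\mathfrak n_\sigma\neq0$ be the ideal of $\fg$ spanned by $\Ad(G)\log\sigma$.

For an open subgroup $H$, the span of $\Ad(H)\log\sigma$ is an ideal, so by (F1) it equals $\mathfrak n_\sigma$. Hence the vectors $\Ad(g)\log\sigma$ span $\mathfrak n_\sigma$ as $g$ runs through any nonempty open set. Choosing the entries one at a time, we see that the $d$-tuples $(g_i)$ for which the $\Ad(g_i)\log\sigma$ span $\mathfrak n_\sigma$ are dense in $G^d$. They also form an open set.

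Put $R=d\,|\Sigma|$. We can thus choose $g_1,\dots,g_R$ so that any $d$ of them have this property for every $\sigma\in\Sigma$. For $\sigma\in\Sigma$ and a set $\mathcal I$ of $d$ indices, the subgroup generated by the $g_i\sigma g_i^{-1}$, $i\in\mathcal I$, contains a nontrivial normal subgroup $N_{\sigma,\mathcal I}$ of $G$, by (F1).

Let $U\in\mathcal U(\mu)$. Each $g_i^{-1}Ug_i$ meets $\Sigma$, so some $\sigma$ lies in $d$ of these groups. Then $U$ contains some $N_{\sigma,\mathcal I}$.
\end{proof}

\subsection{Proof of Theorem \ref{E}}

\begin{proof}[Proof of (1)]
Dividing by a power of $p$, we may assume that $f$ has nonzero image $\mu$ in $\Omega(G)$. Let $N_1,\dots,N_k$ be given by Corollary \ref{cor:perm}.

Suppose $\rho(f)=0$. Irreducible representations of finite $p$-groups are monomial, so $\rho=\Ind_{G'}^G\chi$ for a character $\chi$ of an open subgroup $G'$. Let $p^n$ be the order of $\chi$. Put $U=\ker\chi^p$, and let $G'$ act on $\mathcal O=\Z_p[\chi]$ through $\chi$.

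If $n\ge1$, then $\mathcal O/p=\F_p[t]/(t-1)^{p^{n-1}(p-1)}$ maps onto $\F_p[t]/(t^{p^{n-1}}-1)=\F_p[G'/U]$. If $n=0$, then $\mathcal O/p=\F_p[G'/U]$. In both cases $\F_p[G/U]$ is a quotient of the lattice $\Ind_{G'}^G\mathcal O$, which $f$ kills. So $U\in\mathcal U(\mu)$, and $U$ contains some $N_i$.

As $N_i$ is normal, it acts on $\rho$ by diagonal matrices whose entries are $p$-th roots of unity. So $\rho$ is trivial on $N_i^p$, which is a nontrivial normal subgroup of $G$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\delta(Y)$ be the infimum of the $c\geq0$ such that $m_\rho(Y)\le c\dim\rho$ for generic $\rho$. Then $\delta(\Lambda)\le1$ and $\delta(Y^n)=n\delta(Y)$. For an exact sequence $0\to Y'\to Y\to Y''\to0$ we have $\delta(Y'')\le\delta(Y)\le\delta(Y')+\delta(Y'')$.

We first show that $\delta(Y)=0$ if $Y$ is torsion. Suppose not. Since $Y$ is Noetherian, we may assume that $\delta$ vanishes on all its proper quotients. By (1), $Y$ is faithful.

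Put $\mathfrak l_0=\Lambda$. For $j\ge1$, choose $y_j\in Y$ with $\mathfrak l_{j-1}y_j\neq0$, and let $\mathfrak l_j$ be the left ideal that annihilates $(y_1,\dots,y_j)\in Y^j$. It is nonzero because $Y^j$ is torsion. So, by faithfulness, the construction continues.

Let $Z=\Lambda\cdot(y_1,\dots,y_n)\subset Y^n$. Filter $Y^n$ by the vanishing of the first coordinates. The induced filtration of $Y^n/Z$ has graded pieces $Y/\mathfrak l_{j-1}y_j$, which are proper quotients of $Y$. Hence
\[
n\,\delta(Y)\le\delta(Z)\le1\quad\text{for all }n,
\]
which is a contradiction.

Now let $Y$ have rank $r$. It contains $\Lambda^r$ with torsion quotient, so $\delta(Y)\le r$. This is the upper bound. For the lower bound, choose an exact sequence $0\to Y'\to\Lambda^m\to Y\to0$. Then $m_\rho(Y)\ge m\dim\rho-m_\rho(Y')$, and $\delta(Y')\le m-r$.
\end{proof}

\subsection{Special primes}

\begin{prop}\label{prop:special}
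A prime ideal $P$ of $\Lambda$ is an intersection of ideals $\ann(\rho)$, $\rho\in\Irr(G)$, if and only if it is special.
\end{prop}

\begin{proof}
Let $P$ be such an intersection. Put $N=\{g\in G:g-1\in P\}$, $\bar G=G/N$ and $R=\Z_p[[\bar G]]$. The ring $R$ is Noetherian and semiprime. We show that $\bar P=P/I(N)$ is a minimal prime of $R$.

Suppose not. Then $\bar P$ lies in no minimal prime, so it is essential. By Goldie's theorem it contains a non-zero-divisor $c$. Let $G'$ be an open normal uniform subgroup of $\bar G$. Right multiplication by $c$ is an injective endomorphism of the finite free $\Z_p[[G']]$-module $R$, so it has torsion cokernel. Hence $\bar P$ contains a nonzero $f\in\Z_p[[G']]$.

Apply Theorem \ref{E}(1) to $G'$ and $f$. We obtain nontrivial normal subgroups $N_1',\dots,N_k'$ of $G'$. By (F1), the finitely many $\bar G$-conjugates of $N_i'$ have the same Lie algebra. So their intersection $N_i$ is a nontrivial normal subgroup of $\bar G$.

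Let $P\rho=0$. A constituent of $\rho|_{G'}$ is killed by $f$, so $\rho^{N_i}\ne0$ for some $i$. By irreducibility $\rho$ is trivial on $N_i$. It follows that $\bar P$ contains the product of the ideals $I(N_i)$ of $R$, and hence one of them. This contradicts the definition of $N$.

Conversely, let $P_1,\dots,P_k$ be the primes minimal over some $I(N)$. Let $P_j'$ be the intersection of the $\ann(\rho)$ that contain $P_j$. Then $\bigcap_jP_j'=I(N)\subset P_1$, so $P_j\subset P_j'\subset P_1$ for some $j$. This forces $j=1$ and $P_1=P_1'$.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[AW]{AW} K. Ardakov and S. Wadsley, \emph{Verma modules for Iwasawa algebras are faithful}, M\"unster J. Math. 7 (2014); arXiv:1308.5104.

\bibitem[BF]{BF} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. 12 (2024).

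\bibitem[Ch]{Ch} M. Chamarie, \emph{Modules sur les anneaux de Krull non commutatifs}, in Lecture Notes in Math. 1029, Springer, 1983.

\bibitem[CFKS]{CFKS} J. Coates, T. Fukaya, K. Kato and R. Sujatha, \emph{Root numbers, Selmer groups, and non-commutative Iwasawa theory}, J. Algebraic Geom. 19 (2010).

\bibitem[CG]{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).

\bibitem[CSS]{CSS} J. Coates, P. Schneider and R. Sujatha, \emph{Modules over Iwasawa algebras}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Cr]{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[FQ]{FQ} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. 20 (1973).

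\bibitem[GK]{GK} R. Gambheera and D. Kundu, \emph{Structure of (fine) Mordell--Weil groups}, arXiv:2507.20341.

\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, in Lecture Notes in Math. 1716, Springer, 1999.

\bibitem[HV]{HV} Y. Hachimori and O. Venjakob, \emph{Completely faithful Selmer groups over Kummer extensions}, Doc. Math., Extra Volume Kato (2003).

\bibitem[Ha]{Ha} M. Harris, \emph{Correction to $p$-adic representations arising from descent on abelian varieties}, Compositio Math. 121 (2000).

\bibitem[HL]{HL} P.-C. Hung and M. F. Lim, \emph{On the growth of Mordell--Weil ranks in $p$-adic Lie extensions}, arXiv:1902.01068.

\bibitem[JL]{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{On the space of Sylvester matrix rank functions}, arXiv:2012.15844.

\bibitem[JW]{JW} A. Jones and W. Woods, \emph{New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras}, arXiv:2603.26626.

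\bibitem[LLTT]{LLTT} K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan, \emph{Pontryagin duality for Iwasawa modules and abelian varieties}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1406.5815.

\bibitem[Lee]{Lee} J. Lee, \emph{Structure of the Mordell--Weil group over the $\Z_p$-extensions}, Trans. Amer. Math. Soc. 373 (2020). Numbering as in arXiv:1809.10351.

\bibitem[Lei]{Lei} A. Lei, \emph{Algebraic structure and characteristic ideals of fine Mordell--Weil groups and plus/minus Mordell--Weil groups}, Math. Z. 303 (2023).

\bibitem[Lim]{Lim} M. F. Lim, \emph{On the structure of fine Mordell--Weil groups over a $\Z_p$-extension and its intermediate subextensions}, arXiv:2605.22063.

\bibitem[LQW]{LQW} M. F. Lim, C. Qin and J. Wang, \emph{On pseudo-nullity of fine Mordell--Weil group}, arXiv:2409.03546.

\bibitem[Ma]{Ma} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. 18 (1972).

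\bibitem[Mo]{Mo} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. 255 (1981).

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Compatibility of arithmetic and algebraic local constants, II. The tame abelian potentially Barsotti--Tate case}, Proc. London Math. Soc. 116 (2018).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, Springer, 2000.

\bibitem[St]{St} J. T. Stafford, \emph{Completely faithful modules and ideals of simple Noetherian rings}, Bull. London Math. Soc. 8 (1976).

\bibitem[TS]{TS} J. Tate and I. R. Shafarevich, \emph{The rank of elliptic curves}, Dokl. Akad. Nauk SSSR 175 (1967).

\bibitem[Ve1]{Ve1} O. Venjakob, \emph{On the structure theory of the Iwasawa algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002).

\bibitem[Ve2]{Ve2} O. Venjakob, \emph{A non-commutative Weierstrass preparation theorem and applications to Iwasawa theory}, J. Reine Angew. Math. 559 (2003).

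\end{thebibliography}

\end{document}
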